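\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{asptn}[thm]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\Vop}{\mathcal V}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\1}{\mathbf 1}
\newcommand{\mub}{\overline\mu}
\newcommand{\llin}{\lambda_{\mathrm{lin}}}
\newcommand{\lfo}{\lambda_{\mathrm{fo}}}
\newcommand{\form}[1]{\langle #1,\Vop #1\rangle}
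\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of the First-Order Phase Transition\\ in Spin-Imbalanced BCS Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the translation-invariant BCS functional with unequal chemical potentials for the two spin states. Lemm and Roos recently proved that, at small imbalance and low temperature, it has a first-order phase transition in the coupling constant. We give a short, self-contained proof of their full theorem. It uses the gap as the parameter of the trial states, so that the minimization at fixed pairing never has to be solved, and it replaces spectral perturbation theory by the Arzel\`a--Ascoli theorem. The proof also covers degenerate pairing channels, and it applies at all temperatures below a fixed multiple of the imbalance.
\end{abstract}

\section{Introduction}

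In the spin-balanced, translation-invariant BCS model, the normal state is a global minimizer exactly when it is linearly stable \cite{HHSS}. Superconductivity sets in continuously and is described near the critical temperature by Ginzburg--Landau theory \cite{FHSS,FL}. We refer to \cite{HS16} for a review.

For a spin-imbalanced system at low temperature, physicists have long predicted a discontinuous onset \cite{Sarma,MT,CM}. Freiji, Hainzl, and Seiringer \cite{FHS} studied the imbalanced functional for general pair potentials and bounded the superconducting region from inside and outside by spectral criteria. Lemm and Roos \cite{LR} then proved that a first-order transition occurs. As far as we know, theirs is the only proof so far. It solves the minimization at fixed pairing by a Legendre--Fenchel transform and expands the resulting implicit function uniformly in momentum. It then follows a simple eigenvalue of a non-self-adjoint Birman--Schwinger operator through two successive limits. The purpose of this paper is to show that these steps can be avoided.

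\subsection*{Main result and its significance}

Theorem~\ref{thm:main} contains all assertions of \cite[Theorem~2.2]{LR}. There are two couplings $0<\lfo<\llin$. At $\lfo$ a paired global minimizer appears at a positive distance from the normal state, and the minimal energy has a kink. The normal state loses its local stability only at $\llin$.

We keep the plan of \cite{LR}: a negative quartic term at $\llin$, together with local coercivity and compactness, forces coexistence. We use none of the results of that paper, and we simplify the argument in three places.
\begin{itemize}
\item \emph{The relation between gap and pairing is not inverted.} The Gibbs variational principle for a $2\times2$ matrix gives the lower bounds we need, and its case of equality gives explicit trial states. This removes the Legendre--Fenchel formula, the implicit function theorem, and the uniform fifth-derivative estimates of \cite[Lemmas~3.1, 5.1, and 5.2]{LR}.
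\item \emph{The limit of the critical eigenvector is not identified.} It is enough that the critical gap functions are equicontinuous and do not tend to zero on the Fermi sphere. This removes the operator-norm asymptotics and the Riesz projections of \cite[Proposition~4.2]{LR}.
\item \emph{The quartic integral is bounded from one side, in a single limit.} Its most delicate part has the favorable sign and is discarded. This replaces the iterated limits of \cite[Lemmas~5.3 and 5.4]{LR}.
\end{itemize}
Because of the second point, the leading eigenvalue of the interaction on the Fermi sphere need not be simple. Thus the theorem includes degenerate channels such as $d$-wave pairing, which \cite{LR} left for further study.

Several of our tools come from the balanced theory. Gibbs trial states, with the square completed in the interaction, are used to derive Ginzburg--Landau theory in \cite{FHSS,FL}, where Klein's inequality with a quadratic remainder also appears. The existence proof follows the direct method of \cite{HHSS}. Concentration on the Fermi sphere at weak coupling is the theme of \cite{FHNS,HS08}, and trial functions like those of Section~\ref{sec:linear} are known from the study of weakly coupled bound states, see for instance \cite{HHRV}.

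\section{Setup and main results}\label{sec:setup}

\subsection{The model}
We use the model of \cite{FHS,LR}. Fix $d\in\{1,2,3\}$ and $\mub>0$, and write $\xi=\xi(p)=p^2-\mub$. The temperature is $T>0$, and the chemical potentials are $\mu_\pm=\mub\pm\delta$ with imbalance $\delta>0$. Dependence on $T$ and $\delta$ is suppressed in the notation.

Let $\M$ be the compact convex set of matrices
\begin{equation}\label{eq:state}
 \Gamma=\begin{pmatrix}\gamma_+&0&0&\alpha\\ 0&\gamma_-&-\alpha&0\\ 0&-\overline\alpha&1-\gamma_+&0\\ \overline\alpha&0&0&1-\gamma_-\end{pmatrix},
 \qquad 0\le\Gamma\le1 .
\end{equation}
The set $\D$ of states consists of the measurable maps $\Gamma:\R^d\to\M$ with $(1+p^2)\gamma_\pm\in L^1(\R^d)$. Since $|\alpha|^2\le\gamma_\pm(1-\gamma_\mp)$, the pairing density $\alpha$ of a state satisfies $|\alpha|\le1/2$ and lies in $L^2_1:=L^2(\R^d,(1+p^2)\dd p)$. A state is \emph{paired} if $\alpha\ne0$.

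The potential $V$ is real and even, with
\begin{equation}\label{eq:V}
 V\in L^1(\R^d)\cap L^r(\R^d),\qquad
 r=1\ \ (d=1),\quad\text{some }r\in(1,\infty)\ \ (d=2),\quad r=\tfrac32\ \ (d=3).
\end{equation}
Let $\F$ be the unitary Fourier transform. For $\alpha,\beta\in L^2_1$, put
\[
 W\alpha=|V|^{1/2}\F^{-1}\alpha,\qquad
 \langle\beta,\Vop\alpha\rangle=\langle W\beta,\sgn(V)W\alpha\rangle .
\]
With $s(x)=x\ln x+(1-x)\ln(1-x)$, the BCS functional at coupling $\lambda\ge0$ is
\begin{equation}\label{eq:BCS}
\begin{gathered}
 \mathfrak F(\Gamma)=\int_{\R^d}\ell_p(\Gamma(p))\dd p-\lambda\form\alpha,\\
 \ell_p(\Gamma)=\frac{\xi-\delta}2\gamma_++\frac{\xi+\delta}2\gamma_-+\frac T4\Tr s(\Gamma).
\end{gathered}
\end{equation}

\subsection{The normal state and its Hessian}
The normal state $\Gamma_0$ has $\alpha=0$ and $\gamma_\pm=(1+e^{(\xi\mp\delta)/T})^{-1}$. Local minimality refers to the distance given by $\|\Gamma-\Gamma'\|_{\rm HS}^2=\int\Tr(\Gamma-\Gamma')^2\dd p$. The function
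\begin{equation}\label{eq:N}
 N(E)=\frac12\Bigl(\tanh\frac{E+\delta}{2T}+\tanh\frac{E-\delta}{2T}\Bigr)
 =\frac{\sinh(E/T)}{\cosh(E/T)+\cosh(\delta/T)},\qquad E\ge0,
\end{equation}
increases from $0$ to $1$. Set $K(p)=|\xi|/N(|\xi|)$, extended continuously to $\xi=0$. For fixed $T$ and $\delta$, the ratio $K(p)/(1+p^2)$ lies between two positive constants. Hence $\|\alpha\|_K=\langle\alpha,K\alpha\rangle^{1/2}$ is an equivalent norm on $L^2_1$.

The Hessian of $\mathfrak F$ at $\Gamma_0$ in the variable $\alpha$ is the form sum $K-\lambda\Vop$ \cite{FHS}. By Lemma~\ref{lem:W} below, $K^{-1/2}\Vop K^{-1/2}$ is compact and self-adjoint. The top of its spectrum is
\begin{equation}\label{eq:b}
 b=\sup_{0\ne\alpha\in L^2_1}\frac{\form\alpha}{\|\alpha\|_K^2}.
\end{equation}
If $b>0$, the linear-stability threshold is $\llin=1/b$. In this case $b$ is an eigenvalue, so there is a \emph{zero mode}, that is, a nonzero $a\in L^2_1$ with
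\begin{equation}\label{eq:zero-mode}
 \langle\beta,Ka\rangle=\llin\langle\beta,\Vop a\rangle\qquad\text{for all }\beta\in L^2_1 .
\end{equation}

\subsection{The coexistence threshold}
We measure energies from the normal state:
\[
 g_p(\Gamma)=\ell_p(\Gamma)-\ell_p(\Gamma_0(p)),\qquad
 \E_\lambda(\Gamma)=\int_{\R^d} g_p(\Gamma(p))\dd p-\lambda\form\alpha,\qquad
 e(\lambda)=\inf_{\D}\E_\lambda .
\]
For $|z|\le1/2$, let $G(p,z)$ be the minimum of $g_p$ over the nonempty compact convex set $\{\Gamma\in\M:\Gamma_{14}=z\}$. As $g_p$ is continuous and strictly convex, there is exactly one minimizer. Given a function $\alpha$ with $|\alpha|\le1/2$, we denote the minimizer for $z=\alpha(p)$ by $\Gamma^{[\alpha]}(p)$. Following \cite{LR}, define
\begin{equation}\label{eq:lfo}
 \lfo=\inf\left\{\frac{\int G(p,\alpha(p))\dd p}{\form\alpha}\;:\;\alpha\in L^2_1,\ |\alpha|\le\tfrac12,\ \form\alpha>0\right\}.
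\end{equation}

\subsection{Assumption on the interaction potential}
The interaction on the Fermi sphere $\{\xi=0\}$ is the compact self-adjoint operator $\Vop_{\mub}$ on $L^2(\Sph)$ with quadratic form
\begin{equation}\label{eq:surface}
 \langle f,\Vop_{\mub}f\rangle=\frac{\mub^{(d-2)/2}}{(2\pi)^d}\int_{\R^d}V(x)\left|\int_{\Sph}e^{i\sqrt{\mub}\,\omega\cdot x}f(\omega)\dd\omega\right|^2\dd x .
\end{equation}
For $d=1$, the integral over $\Sph$ is the sum over $\omega=\pm1$.

\begin{asptn}\label{as:V}
The potential satisfies \eqref{eq:V}, and $\Vop_{\mub}$ has a positive eigenvalue.
\end{asptn}

\subsection{Main result}

\begin{thm}[First-order transition]\label{thm:main}
Under Assumption~\ref{as:V} there are $\delta_0\in(0,\mub)$ and $\tau_0>0$ such that the following holds whenever $0<\delta<\delta_0$ and $0<T<\tau_0\delta$. We have
\[
 0<\lfo<\llin<\infty,
\]
and $\E_\lambda$ attains its infimum on $\D$ for each $\lambda\ge0$. Furthermore:
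\begin{enumerate}[label=\textup{(\roman*)}]
\item For $0\le\lambda<\lfo$, the only global minimizer is $\Gamma_0$.
\item For $\lambda=\lfo$, both $\Gamma_0$ and a paired state $\Gamma^{[\alpha_*]}\in\D$ are global minimizers, and
\[
 \int_{\R^d}G(p,\alpha_*(p))\dd p=\lfo\form{\alpha_*}>0 .
\]
\item For $\lambda>\lfo$, all global minimizers are paired. For $\lambda<\llin$, the normal state is a strict local minimizer. More precisely, given $0\le\bar\lambda<\llin$, there are $\rho,c_{\rm loc}>0$ with
\begin{equation}\label{eq:local}
 \E_\lambda(\Gamma)\ge c_{\rm loc}\|\alpha\|_K^2\qquad(0\le\lambda\le\bar\lambda,\ \Gamma\in\D,\ \|\alpha\|_2<\rho).
\end{equation}
Every global minimizer $\Gamma\ne\Gamma_0$ at a coupling $\lambda\le\bar\lambda$ has $\|\alpha\|_2\ge\rho$. For $\bar\lambda>\lfo$ this includes $\Gamma^{[\alpha_*]}$, so the pairing density jumps at $\lfo$.
\item For $\lambda=\llin$, the state $\Gamma_0$ fails to be a local minimizer.
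\item The same is true for $\lambda>\llin$, and then $K-\lambda\Vop$ has negative spectrum.
\item The function $e$ is concave, vanishes on $[0,\lfo]$, and satisfies $e(\lfo+h)\le-h\form{\alpha_*}$ for $h>0$. Its one-sided derivatives obey $e'_-(\lfo)=0$ and $e'_+(\lfo)\le-\form{\alpha_*}<0$.
\end{enumerate}
\end{thm}

Lemm and Roos obtain these conclusions for $T$ below some $T_0(\delta)$, assuming also that the largest eigenvalue of $\Vop_{\mub}$ is simple. Their theorem follows by taking $T_0(\delta)=\tau_0\delta$. A range of this shape is suggested by their study of rays $\delta=\kappa T$ in \cite[Appendix~B.2]{LR}. Our proof gives no explicit values of $\delta_0$ and $\tau_0$.

\subsection{Proof strategy and organization}
All computations are expressed through the function
\begin{equation}\label{eq:Phi}
 \Phi(u)=2T\ln\bigl(\cosh(\sqrt u/T)+\cosh(\delta/T)\bigr),\qquad u\ge0 .
\end{equation}
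Section~\ref{sec:gibbs} bounds the energy from below in terms of $\Phi$ and reduces the theorem to finding states of negative energy near $\Gamma_0$ at $\lambda=\llin$. Section~\ref{sec:linear} shows that the gap function $\Delta=2Ka$ of a normalized zero mode does not tend to zero on the Fermi sphere as $T,\delta\to0$. In Section~\ref{sec:quartic} we find that the Gibbs state with gap $t\Delta$ has energy $-\frac{t^4}8\int\Phi''(\xi^2)|\Delta|^4\dd p+o(t^4)$, and we show that the integral is positive.

\section{The Gibbs inequality and nonlinear coercivity}\label{sec:gibbs}

In this section $T$ and $\delta$ are fixed, and constants may depend on them. We begin with two standard facts about the interaction.

\begin{lemma}[Bounds on the interaction]\label{lem:W}
The operator $W:L^2_1\to L^2(\R^d)$ is compact, and
\begin{equation}\label{eq:W-L1}
 \|W\alpha\|_2\le\|V\|_1^{1/2}\|\alpha\|_1 .
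\end{equation}
\end{lemma}

\begin{proof}
The bound follows from $\|\F^{-1}\alpha\|_\infty\le\|\alpha\|_1$. Since $\F^{-1}L^2_1=H^1(\R^d)$, the H\"older and Sobolev inequalities give $\|W\|^2\le C\|V\|_r$. Hence $W$ is the norm limit of the operators associated with $V\1_{\{|x|\le n,\,|V|\le n\}}$. These are compact by Rellich's theorem.
\end{proof}

The function $\Phi$ is smooth on $[0,\infty)$, because $\cosh\sqrt u$ is entire. Differentiation gives
\begin{equation}\label{eq:Phi-derivatives}
 \Phi'(E^2)=\frac{N(E)}E,\qquad \Phi''(E^2)=\frac{EN'(E)-N(E)}{2E^3}.
\end{equation}
Both $N(E)$ and $EN'(E)$ are bounded, so $|\Phi''(u)|\le C(1+u)^{-3/2}$. Thus
\begin{equation}\label{eq:Phi-K}
 \Phi'(\xi^2)=K(p)^{-1},\qquad |\Phi''(u)|\le CK(p)^{-3}\quad\text{for all }u\ge\xi^2 .
\end{equation}

The next lemma is the Gibbs variational principle with a remainder. Without the remainder, it is also the starting point of \cite[Section~3]{LR}.

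\begin{lemma}[Gibbs inequality]\label{lem:gibbs}
For $p\in\R^d$ and $\Delta\in\C$ there is $\Gamma_\Delta(p)\in\M$ such that, for all $\Gamma\in\M$,
\begin{equation}\label{eq:gibbs}
 g_p(\Gamma)\ge\re(\overline\Delta\alpha)-\frac14\bigl[\Phi(\xi^2+|\Delta|^2)-\Phi(\xi^2)\bigr]+\frac T2\Tr\bigl(\Gamma-\Gamma_\Delta(p)\bigr)^2,
\end{equation}
with equality at $\Gamma=\Gamma_\Delta(p)$. This matrix is continuous in $(p,\Delta)$, is the normal state for $\Delta=0$, and has pairing entry $\frac12\Delta\,\Phi'(\xi^2+|\Delta|^2)$.
\end{lemma}

\begin{proof}
Let $E=\sqrt{\xi^2+|\Delta|^2}$ and
\[
 P=\begin{pmatrix}\gamma_+&\alpha\\ \overline\alpha&1-\gamma_-\end{pmatrix},\qquad
 H=\begin{pmatrix}\xi-\delta&-\Delta\\-\overline\Delta&-\xi-\delta\end{pmatrix},\qquad
 Q=\frac1{1+e^{H/T}} .
\]
The matrix $\Gamma$ is the direct sum of $P$ and a block with the same trace and determinant as $1-P$. Therefore $\Gamma\mapsto P$ identifies $\M$ with $\{0\le P\le1\}$, and
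\begin{equation}\label{eq:two-by-two}
 \ell_p(\Gamma)-\re(\overline\Delta\alpha)=\tfrac12\Tr[HP+Ts(P)]+\tfrac12(\xi+\delta).
\end{equation}
Let $\Gamma_\Delta(p)$ correspond to $Q$. Then $\Tr(\Gamma-\Gamma_\Delta(p))^2=2\Tr(P-Q)^2$. The eigenvalues of $H$ are $-\delta\pm E$. Interpolating $(1+e^{x/T})^{-1}$ linearly between them shows that $Q+\frac12\Phi'(E^2)H$ is a multiple of the identity, which gives the pairing entry.

Since $s''\ge4$, we have $s(x)\ge s(y)+s'(y)(x-y)+2(x-y)^2$ for $x\in[0,1]$ and $y\in(0,1)$. Insert eigenvalues $x_i$ of $P$ and $y_j$ of $Q$, and sum with the weights $|\langle u_i,v_j\rangle|^2$ formed from orthonormal eigenbases. This is Klein's argument. As $Ts'(Q)=-H$, it yields
\[
 \Tr[HP+Ts(P)]\ge\Tr[HQ+Ts(Q)]+2T\Tr(P-Q)^2 .
\]
Here
\[
 \Tr[HQ+Ts(Q)]=-T\sum_\pm\ln\bigl(1+e^{(\delta\pm E)/T}\bigr)=-\tfrac12\Phi(E^2)-\delta-T\ln2 .
\]
Substitute this in \eqref{eq:two-by-two}, and subtract the equality that holds for $\Delta=0$ and $\Gamma=\Gamma_0(p)$.
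\end{proof}

By \eqref{eq:gibbs}, $\Gamma_\Delta(p)$ minimizes $g_p$ among matrices with the same pairing entry. So our $\Gamma^{[\alpha]}$ agrees with the state built from these matrices in \cite{LR}. (For $|z|=1/2$ only one matrix in $\M$ has pairing entry $z$.)

\begin{lemma}[Pointwise bounds]\label{lem:pointwise}
There are $c_0,C_0>0$ such that, for all $p\in\R^d$ and $\Gamma\in\M$,
\begin{align}
 g_p(\Gamma)&\ge\tfrac T2\Tr(\Gamma-\Gamma_0(p))^2,\label{eq:HS}\\
 g_p(\Gamma)&\ge\max\{c_0,\,1-C_0|\alpha|^2\}\,K(p)|\alpha|^2.\label{eq:pointwise}
\end{align}
A measurable map $\Gamma:\R^d\to\M$ belongs to $\D$ if and only if $\E_0(\Gamma)=\int g_p(\Gamma(p))\dd p$ is finite.
\end{lemma}

\begin{proof}
Use \eqref{eq:gibbs} with $\Delta=2\theta K(p)\alpha$. The case $\theta=0$ is \eqref{eq:HS}. In general, Taylor's theorem and \eqref{eq:Phi-K} give
\[
 g_p(\Gamma)\ge\bigl(2\theta-\theta^2-C_0\theta^4|\alpha|^2\bigr)K(p)|\alpha|^2 .
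\]
Since $|\alpha|\le1/2$, taking a small $\theta>0$ and taking $\theta=1$ prove the two bounds in \eqref{eq:pointwise}.

By \eqref{eq:HS}, $\min_{\M}\ell_p=\ell_p(\Gamma_0(p))=-\frac T2\sum_\pm\ln(1+e^{-(\xi\mp\delta)/T})$, which is negative and integrable in $p$. This formula for the minimum holds with any real number in place of $\xi$. Using it with $\xi-(1+p^2)/2$, we get
\[
 g_p(\Gamma)\ge\ell_p(\Gamma)\ge\tfrac14(1+p^2)(\gamma_++\gamma_-)-Ce^{-p^2/(2T)} .
\]
Thus $\E_0(\Gamma)<\infty$ implies $\Gamma\in\D$. The converse follows from $s\le0$.
\end{proof}

\begin{prop}[Coercivity below the linear threshold]\label{prop:local}
If $b>0$ and $0\le\bar\lambda<\llin$, then \eqref{eq:local} holds for some $\rho,c_{\rm loc}>0$.
\end{prop}

\begin{proof}
Choose $\eta>0$ with $c_1:=\min\{c_0,\,1-C_0\eta^2-\bar\lambda b\}>0$. As in \cite{LR}, split $\alpha$ into $\alpha_<=\alpha\1_{\{|\alpha|\le\eta\}}$ and $\alpha_>=\alpha-\alpha_<$. By \eqref{eq:pointwise} and Lemma~\ref{lem:W},
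\begin{align*}
 \E_0(\Gamma)&\ge(1-C_0\eta^2)\|\alpha_<\|_K^2+c_0\|\alpha_>\|_K^2,\\
 \form\alpha&=\form{\alpha_<}+\langle\alpha_<,\Vop\alpha_>\rangle+\langle\alpha_>,\Vop\alpha\rangle
 \le b\|\alpha_<\|_K^2+C\|\alpha\|_K\|\alpha_>\|_1 .
\end{align*}
Moreover, $\|\alpha_>\|_1\le\eta^{-1}\|\alpha\|_2^2\le C\|\alpha\|_2\|\alpha\|_K$. Hence $\E_\lambda(\Gamma)\ge(c_1-C\|\alpha\|_2)\|\alpha\|_K^2$ for all $\lambda\in[0,\bar\lambda]$.
\end{proof}

\subsection{From a state of negative energy to coexistence}

One compactness statement gives both the existence of minimizers and the coexistence state.

\begin{lemma}[Compactness]\label{lem:compact}
Let $0\le\lambda_n\to\lambda$, and let $\Gamma_n\in\D$ satisfy $\E_{\lambda_n}(\Gamma_n)\le0$. Then there is $\Gamma\in\D$ such that, along a subsequence,
\[
 \form{\alpha_n}\to\form\alpha,\qquad \E_\lambda(\Gamma)\le\liminf_{n\to\infty}\E_{\lambda_n}(\Gamma_n).
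\]
\end{lemma}

\begin{proof}
The orthogonal projections $\1_{\{|p|>R\}}$ on $L^2_1$ tend strongly to zero as $R\to\infty$. As $W$ is compact, $\|W\1_{\{|p|>R\}}\|\to0$. On $\{|p|\le R\}$ we use \eqref{eq:W-L1} and $|\alpha_n|\le1/2$. This gives $\|W\alpha_n\|_2\le\eta\|\alpha_n\|_K+C_\eta$ for every $\eta>0$. Since
\[
 c_0\|\alpha_n\|_K^2\le\E_0(\Gamma_n)\le\lambda_n\|W\alpha_n\|_2^2,
\]
the sequences $\|\alpha_n\|_K$ and $\E_0(\Gamma_n)$ are bounded. By \eqref{eq:HS}, so is $\|\Gamma_n-\Gamma_0\|_{\rm HS}$.

Pass to a subsequence with $\Gamma_n-\Gamma_0\rightharpoonup\Gamma-\Gamma_0$ in $L^2$ and $\alpha_n\rightharpoonup\alpha$ in $L^2_1$. The interaction converges because $W$ is compact. Extend $\E_0$ to $\Gamma_0+L^2(\R^d;\C^{4\times4})$ by giving it the value $+\infty$ on maps that are not $\M$-valued almost everywhere. It is convex and, by Fatou's lemma, lower semicontinuous, hence weakly lower semicontinuous. Thus $\E_0(\Gamma)\le\liminf\E_0(\Gamma_n)<\infty$, and $\Gamma\in\D$ by Lemma~\ref{lem:pointwise}.
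\end{proof}

The following reduction corresponds to \cite[Proposition~3.8]{LR}.

\begin{prop}[Criterion for a first-order transition]\label{prop:criterion}
If $b>0$ and $e(\llin)<0$, then all conclusions of Theorem~\ref{thm:main} hold, except possibly \textup{(iv)} and \textup{(v)}.
\end{prop}

\begin{proof}
Since $e(\lambda)\le\E_\lambda(\Gamma_0)=0$, there is a minimizing sequence with nonpositive energies. By Lemma~\ref{lem:compact}, $e(\lambda)$ is finite and attained.

\emph{Step 1: the threshold.}
Let $\alpha$ be as in \eqref{eq:lfo}. The unique minimizer of $g_p(\Gamma)+n|\Gamma_{14}-z|^2$ over $\M$ is continuous in $(p,z)$. For $z=\alpha(p)$ it tends to $\Gamma^{[\alpha]}(p)$ as $n\to\infty$, so $\Gamma^{[\alpha]}$ is measurable. By Lemma~\ref{lem:pointwise}, $\Gamma^{[\alpha]}\in\D$ whenever $\int G(p,\alpha(p))\dd p<\infty$. Therefore
\[
 \lfo=\inf\bigl\{\E_0(\Gamma)/\form\alpha\;:\;\Gamma\in\D,\ \form\alpha>0\bigr\}.
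\]
It follows that $e(\lambda)=0$ for $\lambda\le\lfo$ and $e(\lambda)<0$ for $\lambda>\lfo$. In particular $\lfo<\llin$, while \eqref{eq:pointwise} and \eqref{eq:b} give $\lfo\ge c_0/b>0$.

\emph{Step 2: statements} (i) \emph{and} (iii).
For $\lambda<\lfo$, the inequality $\E_{\lfo}\ge0$ implies $\E_\lambda\ge(1-\lambda/\lfo)\E_0$. With \eqref{eq:HS} this proves (i). For $\lambda>\lfo$, minimizers have negative energy and so are paired. Proposition~\ref{prop:local}, together with \eqref{eq:HS} in the case $\alpha=0$, shows that $\E_\lambda(\Gamma)>0$ if $\lambda\le\bar\lambda$, $\Gamma\ne\Gamma_0$, and $\|\alpha\|_2<\rho$. As $\|\alpha\|_2\le\|\Gamma-\Gamma_0\|_{\rm HS}$, the rest of (iii) follows.

\emph{Step 3: statements} (ii) \emph{and} (vi).
Fix $\bar\lambda\in(\lfo,\llin)$. Take $\lambda_n\in(\lfo,\bar\lambda]$ tending to $\lfo$ and states with $\E_{\lambda_n}(\Gamma_n)<0$. Then $\|\alpha_n\|_2\ge\rho$, so
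\[
 \lambda_n\form{\alpha_n}>\E_0(\Gamma_n)\ge\tfrac T2\rho^2 .
\]
Lemma~\ref{lem:compact} yields $\Gamma_*\in\D$ with $\form{\alpha_*}>0$ and $\E_{\lfo}(\Gamma_*)\le0$. Hence $\Gamma_*$ is a paired global minimizer, and
\[
 \lfo\form{\alpha_*}\le\int_{\R^d} G(p,\alpha_*(p))\dd p\le\E_0(\Gamma_*)\le\lfo\form{\alpha_*}.
\]
Equality holds throughout, so $\Gamma_*=\Gamma^{[\alpha_*]}$ and (ii) is proved. Finally, $e$ is an infimum of affine functions, and $e(\lfo+h)\le\E_{\lfo+h}(\Gamma_*)=-h\form{\alpha_*}$. This gives (vi).
\end{proof}

\section{The linear threshold: the gap on the Fermi sphere}\label{sec:linear}

In this section constants do not depend on $T$ or $\delta$. Suppose that $b>0$, and let $a$ be any zero mode. By \eqref{eq:zero-mode}, $Wa\ne0$, so we may normalize $a$ by $\|Wa\|_2=b$. We then call $\Delta=2Ka$ a \emph{critical gap function}. Equation \eqref{eq:zero-mode} says that
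\[
 \Delta=2\F\bigl(|V|^{1/2}\psi\bigr),\qquad \psi=b^{-1}\sgn(V)Wa,\qquad\|\psi\|_2=1 .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:equi}
 |\Delta(p)|^2\le4\|V\|_1,\qquad
 |\Delta(p)-\Delta(q)|^2\le4\int_{\R^d}|e^{i(p-q)\cdot x}-1|^2\,|V(x)|\dd x .
\end{equation}
Thus the critical gap functions, for all $T$ and $\delta$ together, form a bounded equicontinuous family.

\begin{prop}[Nonvanishing of the critical gap]\label{prop:gap}
Let Assumption~\ref{as:V} hold, and let $T_n,\delta_n\to0$. Then $b_n>0$ for large $n$. Any corresponding sequence of critical gap functions $\Delta_n$ has a subsequence that converges locally uniformly to a continuous function $\Delta_*$ which is not identically zero on the Fermi sphere.
\end{prop}

\begin{proof}
\emph{Roadmap.} Let $B=\{p^2\le2\mub\}$ and $m_n=\int_BK_n^{-1}\dd p$. We bound $b_n/m_n$ from below by a constant, and from above by an average of $|\Delta_n|$ near the Fermi sphere.

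\emph{Step 1: concentration.}
We have $K_n^{-1}\le|\xi|^{-1}$, and $K_n^{-1}\to|\xi|^{-1}$ wherever $\xi\ne0$. Fatou's lemma gives $m_n\to\infty$. Hence the $O(d)$-invariant probability measures $\mathrm d\sigma_n=m_n^{-1}\1_BK_n^{-1}\dd p$ satisfy $\sigma_n(\{|\xi|>\eta\})\to0$ for each $\eta>0$. They therefore converge weakly to the uniform probability measure $\sigma$ on the Fermi sphere.

\emph{Step 2: the lower bound.}
By Assumption~\ref{as:V} and the density of continuous functions in $L^2(\sigma)$, there is $f\in C(B)$ with
\[
 v:=(2\pi)^{-d}\int_{\R^d}V(x)\Bigl|\int e^{ip\cdot x}f(p)\dd\sigma(p)\Bigr|^2\dd x>0 .
\]
For $\beta_n=m_n^{-1}\1_BK_n^{-1}f$, the number $\form{\beta_n}$ is the same expression with $\sigma_n$ in place of $\sigma$. It tends to $v$ by dominated convergence. Since $\|\beta_n\|_{K_n}^2\le\|f\|_\infty^2/m_n$, formula \eqref{eq:b} gives $b_n\ge cm_n$ for some $c>0$ and all large $n$.

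\emph{Step 3: the upper bound.}
Write $\Delta_n=2K_na_n$ and $a_n'=\1_{B^c}a_n$. Outside $B$ we have $1+p^2\le C|\xi|\le CK_n$. Testing \eqref{eq:zero-mode} with $a_n'$ and using $\|Wa_n\|_2=b_n$, we find
\[
 \|Wa_n'\|_2^2\le C\langle a_n',K_na_n\rangle=Cb_n^{-1}\langle a_n',\Vop a_n\rangle\le C\|Wa_n'\|_2 .
\]
So $\|Wa_n'\|_2\le C$, and \eqref{eq:W-L1} gives
\[
 cm_n\le b_n=\|Wa_n\|_2\le C\|\1_Ba_n\|_1+C=\frac C2\,m_n\int|\Delta_n|\dd\sigma_n+C .
\]
By \eqref{eq:equi} and the Arzel\`a--Ascoli theorem, $\Delta_n\to\Delta_*$ locally uniformly along a subsequence. Dividing by $m_n$ and passing to the limit, we obtain $\int|\Delta_*|\dd\sigma>0$.
\end{proof}

\section{The nonlinear problem: Gibbs trial states and the quartic term}\label{sec:quartic}

For a critical gap function $\Delta$, define
\[
 I(\Delta)=\int_{\R^d}\Phi''(\xi^2)\,|\Delta(p)|^4\dd p .
\]
The integral converges by \eqref{eq:Phi-K}, since $K^{-3}$ is integrable for $d\le3$.

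\begin{lemma}[Energy of the trial states]\label{lem:trial}
Fix $T$ and $\delta$ with $b>0$, and let $\Delta=2Ka$ be a critical gap function. The Gibbs states $\Gamma^t(p)=\Gamma_{t\Delta(p)}(p)$, $t>0$, belong to $\D$. As $t\downarrow0$, we have $\|\Gamma^t-\Gamma_0\|_{\rm HS}\to0$ and
\begin{equation}\label{eq:quartic}
 \E_{\llin}(\Gamma^t)=-\tfrac18I(\Delta)\,t^4+o(t^4).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gibbs}, \eqref{eq:Phi-K}, and the boundedness of $\Delta$, the pairing density of $\Gamma^t$ is
\[
 \alpha_t=\tfrac t2\Delta\,\Phi'(\xi^2+t^2|\Delta|^2)=ta+w_t,\qquad|w_t|\le Ct^3K^{-3}.
\]
In particular $\|w_t\|_K=O(t^3)$. The case of equality in \eqref{eq:gibbs} reads
\[
 \E_0(\Gamma^t)=2t\re\langle a,K\alpha_t\rangle-\frac14\int_{\R^d}\bigl[\Phi(\xi^2+t^2|\Delta|^2)-\Phi(\xi^2)\bigr]\dd p .
\]
As $\Phi$ is increasing, this is at most $2t\|a\|_K\|\alpha_t\|_K=O(t^2)$. Lemma~\ref{lem:pointwise} now shows that $\Gamma^t\in\D$ and $\Gamma^t\to\Gamma_0$. By \eqref{eq:zero-mode}, the terms linear in $w_t$ cancel in
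\[
 2t\re\langle a,K\alpha_t\rangle-\llin\form{\alpha_t}=t^2\|a\|_K^2-\llin\form{w_t}.
\]
The last term is $O(t^6)$, and $\|a\|_K^2=\frac14\int\Phi'(\xi^2)|\Delta|^2\dd p$. Therefore
\[
 \E_{\llin}(\Gamma^t)=-\frac14\int_{\R^d}\bigl[\Phi(\xi^2+t^2|\Delta|^2)-\Phi(\xi^2)-t^2|\Delta|^2\Phi'(\xi^2)\bigr]\dd p+O(t^6).
\]
By \eqref{eq:Phi-K}, the integrand is at most $Ct^4K^{-3}$ in absolute value. Dominated convergence gives \eqref{eq:quartic}.
\end{proof}

\begin{prop}[Sign of the quartic term]\label{prop:sign}
Under Assumption~\ref{as:V} there are $\delta_0\in(0,\mub)$ and $\tau_0>0$ such that, for $0<\delta<\delta_0$ and $0<T<\tau_0\delta$, we have $b>0$ and $I(\Delta)>0$ for every critical gap function $\Delta$.
\end{prop}

\begin{proof}
Suppose not. By Proposition~\ref{prop:gap}, there are then $\delta_n\to0$ and $T_n$ with $\kappa_n=\delta_n/T_n\to\infty$, and critical gap functions $\Delta_n\to\Delta_*$ as in that proposition, such that $I_n:=I(\Delta_n)\le0$. In what follows $n$ is large and constants do not depend on $n$.

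\emph{Step 1: restriction to a shell.}
With $y=\cosh(E/T_n)$ and $k=\cosh\kappa_n$, formula \eqref{eq:N} gives
\[
 T_n^2N_n''(E)=\sinh(E/T_n)\,\frac{k^2-ky-2}{(y+k)^3}.
\]
This is nonnegative for $E\le\delta_n/2$, since then $y\le\cosh(\kappa_n/2)=o(k)$. Thus $N_n$ is convex on $[0,\delta_n/2]$, and $N_n(0)=0$ implies $EN_n'\ge N_n$ there. By \eqref{eq:Phi-derivatives}, the region $|\xi|\le\delta_n/2$ contributes a nonnegative amount to $I_n$.

Since $N_n'\ge0$ and $N_n\le1$, we also have $\Phi_n''(\xi^2)\ge-\frac12|\xi|^{-3}$. By \eqref{eq:equi}, the region $|\xi|\ge\mub/2$ contributes at least $-C$. Polar coordinates in the remaining region give
\begin{equation}\label{eq:shell}
 I_n\ge\int_{\delta_n/2}^{\mub/2}\frac{EN_n'(E)-N_n(E)}{2E^3}\,F_n(E)\dd E-C,
\end{equation}
where
\[
 F_n(E)=\frac12\sum_\pm(\mub\pm E)^{(d-2)/2}\int_{\Sph}\bigl|\Delta_n\bigl(\sqrt{\mub\pm E}\,\omega\bigr)\bigr|^4\dd\omega .
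\]
On $[0,\mub/2]$ the functions $F_n$ converge uniformly to a continuous function $F_*$, and $F_*(0)>0$ by Proposition~\ref{prop:gap}.

\emph{Step 2: rescaling.}
Put $\nu_n(x)=N_n(\delta_nx)$. Let $f_n(x)=F_n(\delta_nx)$ for $0\le x\le\mub/(2\delta_n)$, and $f_n(x)=0$ for larger $x$. Then \eqref{eq:shell} becomes
\[
 2\delta_n^2I_n\ge\int_{1/2}^\infty\frac{f_n(x)}{x^2}\,\nu_n'(x)\dd x-\int_{1/2}^\infty\frac{f_n(x)}{x^3}\,\nu_n(x)\dd x-2C\delta_n^2 .
\]
The $f_n$ are uniformly bounded and tend to $F_*(0)$ locally uniformly. The functions
\[
 \nu_n(x)=\frac12\Bigl(\tanh\frac{\kappa_n(x+1)}2+\tanh\frac{\kappa_n(x-1)}2\Bigr)
\]
increase from $0$ to $1$ on $[0,\infty)$, and tend to $\1_{\{x>1\}}$ for $x\ne1$. So the probability measures $\nu_n'(x)\dd x$ concentrate at $x=1$, and the first integral tends to $F_*(0)$. Dominated convergence applies to the second. Hence
\[
 \liminf_{n\to\infty}2\delta_n^2I_n\ge F_*(0)\Bigl(1-\int_1^\infty\frac{\mathrm dx}{x^3}\Bigr)=\frac{F_*(0)}2>0,
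\]
which contradicts $I_n\le0$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\delta_0$ and $\tau_0$ from Proposition~\ref{prop:sign}. Then $b>0$, and Lemma~\ref{lem:trial} provides states $\Gamma^t\to\Gamma_0$ with $\E_{\llin}(\Gamma^t)<0$ for small $t>0$. This proves (iv). Since $\E_0\ge0$, these states have $\form{\alpha_t}>0$, so their energy is also negative for $\lambda>\llin$. For such $\lambda$, a zero mode satisfies $\langle a,(K-\lambda\Vop)a\rangle=(1-\lambda b)\|a\|_K^2<0$. This proves (v). Finally $e(\llin)<0$, and Proposition~\ref{prop:criterion} supplies the other assertions.
\end{proof}

\section*{AI declaration}
This manuscript, including its proofs, was produced by Claude, an AI model developed by Anthropic.

\end{document}
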